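\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cube}{\{-1,1\}^n}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{A short coupling proof of Eldan's\\ second-order correlation inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eldan strengthened Talagrand's correlation inequality for increasing Boolean functions by taking the second Fourier level into account. We give a short, self-contained proof. One explicit coupling of two distributions on the cube gives a lower bound for the integrand in the usual interpolation formula for the covariance, and the theorem follows by integrating. The proof uses no hypercontractivity, stochastic calculus, random restrictions, level-$1{:}3$ inequality or differential inequality.
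\end{abstract}

\section{Introduction}

Give $\cube$ the uniform measure, with expectation $\E$, inner product $\langle f,g\rangle=\E[fg]$ and norm $\|f\|=\langle f,f\rangle^{1/2}$. Write $f=\sum_S\hat f(S)x^S$, where $x^S=\prod_{j\in S}x_j$, and abbreviate $\hat f(\{j\})$ to $\hat f(j)$. For two functions $f,g$ put
\[
W_k=\sum_{|S|=k}\hat f(S)\hat g(S),\qquad \sigma=\sqrt{\Var f\,\Var g}.
\]
If $f$ and $g$ are increasing, then $0\le W_1\le\sigma$. We write $b^-=\max(-b,0)$.

\begin{theorem}\label{thm:main}
For all increasing $f,g:\cube\to\R$,
\[
\Cov(f,g)\ \ge\ \frac1{12}\min\left\{\frac{W_1}{\sqrt{\log(e\sigma/W_1)}},\ \frac{W_1^2}{W_2^-}\right\}.
\]
The second entry is $+\infty$ if $W_2\ge0$, and the right side is $0$ if $W_1=0$.
\end{theorem}

This contains the main theorem of Eldan \cite[Theorem 3]{Eldan}. For increasing $\{0,1\}$-valued $f$, the influences (in their usual normalization) are $I_i(f)=2\hat f(i)$. Eldan's matrix $V(f)$ has entries $4\hat f(\{i,j\})$ off the diagonal and $0$ on it. Hence
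\[
\mathcal M_1:=\sum_iI_i(f)I_i(g)=4W_1,\qquad
\mathcal M_2:=\langle V(f),V(g)\rangle_{HS}=32W_2 .
\]
Since $\sigma\le1/4$, Theorem~\ref{thm:main} gives his inequality
\begin{equation}\label{eq:eldan}
\Cov(f,g)\ \ge\ c\min\left\{\frac{\mathcal M_1}{\sqrt{\log(e/\mathcal M_1)}},\ \frac{\mathcal M_1^2}{|\mathcal M_2|}\right\}
\end{equation}
with $c=1/48$. If $g$ is antipodal, meaning $g(-x)=1-g(x)$, then $g-\frac12$ is odd and $W_2=0$. Only the first entry remains, which gives \cite[Theorem 2]{Eldan}.

\paragraph{Previous work.}
Harris \cite{Harris} proved that $\Cov(f,g)\ge0$, and Talagrand \cite{Tal} proved that $\Cov(f,g)\ge c\mathcal M_1/\log(e/\mathcal M_1)$. Keller, Mossel and Sen \cite{KMS} found a coordinatewise counterpart. De, Nadimpalli and Servedio \cite{DNS} gave a short proof of Talagrand's bound with $\log^2$ in place of $\log$. Eldan's motivation was Chv\'atal's conjecture, which Chang, Liu and Liu \cite{CLL} have since proved through a different correlation inequality. We know of two proofs of \eqref{eq:eldan}.

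\begin{itemize}
\item Eldan \cite{Eldan} passes to Gaussian space. From Talagrand's transport--entropy inequality he derives a \emph{level-$1{:}3$ inequality}, which bounds the third level from below in terms of the first. He applies it along a Brownian martingale and then analyses a nonlinear second-order differential inequality.

\item Chang, Li, Wang and Wang \cite{CLWW} recently gave a proof on the cube, the simplest earlier proof known to us. They derive a level-$2$ inequality from Beckner's complex hypercontractivity, and lift it to a level-$1{:}3$ inequality with discrete Riesz transforms. They apply this to random restrictions inside a Taylor remainder, and resolve the resulting implicit inequality for the noisy covariance. The formulation with $\sigma$ and $W_2^-$ is theirs \cite[Theorem 1.6]{CLWW}, stated for Boolean functions with constant $1/16$. They also show that the exponent $1/2$ of the logarithm is optimal.
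\end{itemize}

\paragraph{What is new.}
The contribution is the proof. Both earlier proofs first obtain an infinitesimal estimate from a substantial outside theorem, and then need a second argument to propagate it to a positive noise parameter. We prove an estimate at a positive noise parameter directly (Lemma~\ref{lem:main}), so neither the outside theorem nor the propagation is needed. As far as we know, this lemma and its proof are new.

Sections~\ref{sec:lemma} and~\ref{sec:proof} contain the whole proof. They use only orthogonality, the inequalities of Jensen and Cauchy--Schwarz, and one-variable calculus. Section~\ref{sec:more} is not needed for Theorem~\ref{thm:main}. It shows that the same argument gives Talagrand's inequality and the other three correlation theorems of \cite{Eldan}.

\paragraph{Borrowed ideas.}
The interpolation formula \eqref{eq:interp} was used for this problem by Kalai, Keller and Mossel \cite{KKM}. Smoothing the derivatives and averaging over coordinates by Jensen's inequality comes from \cite[Section 3]{Eldan}. Coupling one coordinate at a time, with errors controlled by entropy, goes back to Marton \cite{Marton}. Step~3 below is the standard entropy argument, as in \cite{IMR}.

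Lemma~\ref{lem:main} is related in spirit to two Gaussian results: the improved reverse hypercontractivity for even functions of Nakamura and Tsuji \cite{NT}, and the martingale proof of the symmetrized Talagrand inequality by Courtade, Fathi and Mikulincer \cite{CFM}. We use neither.

\section{The coupling lemma}\label{sec:lemma}

For $0\le\rho\le1$, the noise operator is
\[
T_\rho v(x)=\sum_S\rho^{|S|}\hat v(S)x^S=2^{-n}\sum_y v(y)\prod_{j}(1+\rho x_jy_j).
\]
If $\E u=\E v=1$, then $\log\langle u,T_\rho v\rangle=\rho\sum_j\hat u(j)\hat v(j)+O(\rho^2)$. For positive $u,v$, the lemma bounds the error from below, independently of $n$. The factor $\rho^2$ is the source of the square root in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:main}
Let $u,v:\cube\to(0,\infty)$ satisfy $\E u=\E v=1$, and let $0\le\rho\le\frac14$. Then
\[
(1-\rho^2)\log\langle u,T_\rho v\rangle\ \ge\ \rho\sum_j\hat u(j)\hat v(j)-8\rho^2\log\bigl(\|u\|\,\|v\|\bigr).
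\]
\end{lemma}

\begin{proof}
Let $a_j=a_j(x_1,\dots,x_{j-1})\in(-1,1)$ be the conditional mean of $x_j$ given the earlier bits, when $x$ has law $2^{-n}u$. Define $b_j=b_j(y_1,\dots,y_{j-1})$ from $v$ in the same way. Multiplying conditional probabilities gives
\[
u(x)=\prod_j(1+a_jx_j),\qquad v(y)=\prod_j(1+b_jy_j).
\]
Put $\xi_j=x_j-a_j$ and $\eta_j=y_j-b_j$. Sample the pairs $(x_1,y_1),\dots,(x_n,y_n)$ in turn, giving $(x_j,y_j)$ the conditional probability
\begin{equation}\label{eq:coupling}
\frac{1+a_jx_j}{2}\cdot\frac{1+b_jy_j}{2}\cdot(1+\rho\,\xi_j\eta_j).
\end{equation}
This is positive because $|\xi_j\eta_j|<4$. Under the first two factors alone, $\xi_j$ and $\eta_j$ are independent with mean zero. So summing \eqref{eq:coupling} over $y_j$ leaves the first factor, and summing over $x_j$ leaves the second. Thus \eqref{eq:coupling} is a probability distribution, $x$ has law $2^{-n}u$, and $y$ has law $2^{-n}v$.

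Write $\EE$ for expectation under this coupling, and $\EE_j$ for expectation given the first $j-1$ pairs. By \eqref{eq:coupling},
\begin{equation}\label{eq:moments}
\begin{gathered}
\EE_j\xi_j=\EE_j\eta_j=0,\qquad \EE_j\xi_j^2=1-a_j^2,\qquad \EE_j\eta_j^2=1-b_j^2,\\
\EE_j[\xi_j\eta_j]=\rho(1-a_j^2)(1-b_j^2).
\end{gathered}
\end{equation}
Set $Q=\sum_j\EE[a_j^2+b_j^2]$.

\medskip\noindent\emph{Step 1: change of measure.}
The pair $(x,y)$ has probability $4^{-n}u(x)v(y)\prod_j(1+\rho\xi_j\eta_j)$, so
\[
\langle u,T_\rho v\rangle=\EE\prod_jR_j,\qquad\text{where } R_j=\frac{1+\rho x_jy_j}{1+\rho\xi_j\eta_j}.
\]
By Jensen's inequality, $\log\langle u,T_\rho v\rangle\ge\sum_j\EE\log R_j$. Using $\log R\ge1-1/R$ and $x_j^2=y_j^2=1$, we get
\begin{align*}
(1-\rho^2)\log R_j&\ge\rho\,(x_jy_j-\xi_j\eta_j)(1-\rho x_jy_j)\\
&=\rho\,(a_jy_j+b_jx_j-a_jb_j)-\rho^2(a_jx_j+b_jy_j)+\rho^2a_jb_jx_jy_j .
\end{align*}
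The two brackets in the last line have conditional means $a_jb_j$ and $a_j^2+b_j^2$. The final term is at least $-\frac12\rho^2(a_j^2+b_j^2)$. Therefore
\begin{equation}\label{eq:step1}
(1-\rho^2)\log\langle u,T_\rho v\rangle\ \ge\ \rho\sum_j\EE[a_jb_j]-\tfrac32\rho^2Q .
\end{equation}

\medskip\noindent\emph{Step 2: $x$ and $y$ are weakly correlated.}
Any function $A(x)$ is affine in $x_n$, so it equals $A'+\alpha_n\xi_n$ with $A'$ and $\alpha_n$ depending only on $x_1,\dots,x_{n-1}$. Iterating, and doing the same for a function $B(y)$, gives
\[
A=\EE A+\sum_k\alpha_k\xi_k,\qquad B=\EE B+\sum_k\beta_k\eta_k,
\]
where $\alpha_k,\beta_k$ are determined by the first $k-1$ pairs. By \eqref{eq:moments}, terms with different indices $k$ are orthogonal, and
\begin{align*}
\EE[AB]-\EE A\,\EE B&=\rho\sum_k\EE\bigl[\alpha_k\beta_k(1-a_k^2)(1-b_k^2)\bigr]\\
&\ge-\frac\rho2\sum_k\EE\bigl[\alpha_k^2(1-a_k^2)+\beta_k^2(1-b_k^2)\bigr]
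\ \ge\ -\frac\rho2\,\EE[A^2+B^2].
\end{align*}
Take $A=a_j$ and $B=b_j$. Their means are $\EE x_j=\hat u(j)$ and $\EE y_j=\hat v(j)$. Summing over $j$ gives
\begin{equation}\label{eq:step2}
\sum_j\EE[a_jb_j]\ \ge\ \sum_j\hat u(j)\hat v(j)-\tfrac12\rho\,Q .
\end{equation}

\medskip\noindent\emph{Step 3: bounding $Q$.}
We have $\EE_j\log(1+a_jx_j)=h(a_j)$, where
\[
h(a)=\tfrac{1+a}2\log(1+a)+\tfrac{1-a}2\log(1-a).
\]
Since $h(0)=h'(0)=0$ and $h''(a)=1/(1-a^2)\ge1$, we have $h(a)\ge a^2/2$. Hence
\[
\tfrac12\sum_j\EE a_j^2\ \le\ \EE\log u(x)\ \le\ \log\EE u(x)=2\log\|u\| .
\]
The same holds for $v$, so
\begin{equation}\label{eq:step3}
Q\le4\log\bigl(\|u\|\,\|v\|\bigr).
\end{equation}
Substituting \eqref{eq:step2} and then \eqref{eq:step3} into \eqref{eq:step1} proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let
\[
D_if(x)=\tfrac12\bigl(f(x^{i\to1})-f(x^{i\to-1})\bigr)=\sum_{S\ni i}\hat f(S)x^{S\setminus\{i\}} .
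\]
The functions $D_if$ and $D_ig$ are nonnegative, because $f$ and $g$ are increasing. By Parseval's identity,
\begin{equation}\label{eq:interp}
\Cov(f,g)=\int_0^1p(t)\,dt,\qquad
p(t):=\sum_i\langle D_if,T_tD_ig\rangle=\sum_{k\ge1}kt^{k-1}W_k .
\end{equation}
Each $\langle D_if,T_tD_ig\rangle$ is nonnegative. This settles the case $W_1=0$, so assume $W_1>0$.

Put $u_i=T_{1/\sqrt2}D_if$ and $v_i=T_{1/\sqrt2}D_ig$, and let $w_i=\E u_i\,\E v_i=\hat f(i)\hat g(i)$. The Fourier expansions give
\begin{equation}\label{eq:sums}
\sum_iw_i=W_1,\qquad
\sum_i\sum_j\hat u_i(j)\hat v_i(j)=W_2,\qquad
\sum_i\langle u_i,T_\rho v_i\rangle=p(\rho/2).
\end{equation}
They also give $\sum_i\|u_i\|^2=\sum_S|S|\,2^{1-|S|}\hat f(S)^2\le\Var f$, and likewise for $g$. By Cauchy--Schwarz,
\begin{equation}\label{eq:norms}
\sum_i\|u_i\|\,\|v_i\|\le\sigma .
\end{equation}

If $w_i=0$, then $u_i$ or $v_i$ vanishes identically. Such an $i$ contributes nothing to \eqref{eq:sums} or \eqref{eq:norms}, and we discard it. For the other $i$, both $u_i$ and $v_i$ are strictly positive, since $T_{1/\sqrt2}$ has a positive kernel. Lemma~\ref{lem:main}, applied to $u_i/\E u_i$ and $v_i/\E v_i$, gives for $0\le\rho\le\frac14$
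\[
(1-\rho^2)\log\frac{\langle u_i,T_\rho v_i\rangle}{w_i}+8\rho^2\log\frac{\|u_i\|\,\|v_i\|}{w_i}
\ \ge\ \frac{\rho}{w_i}\sum_j\hat u_i(j)\hat v_i(j).
\]
Average over $i$ with weights $w_i/W_1$. Concavity of the logarithm, with \eqref{eq:sums} and \eqref{eq:norms}, yields
\begin{equation}\label{eq:key}
(1-\rho^2)\log\frac{p(\rho/2)}{W_1}+8\rho^2\log\frac{\sigma}{W_1}\ \ge\ \rho\,\frac{W_2}{W_1}.
\end{equation}

It remains to integrate. Let
\[
\tau=\min\left\{\frac1{\sqrt{\log(e\sigma/W_1)}},\ \frac{W_1}{W_2^-}\right\}\le1 .
\]
For $0\le s\le1$, take $\rho=s\tau/4$ in \eqref{eq:key}. Since $1-\rho^2\ge\frac{15}{16}$, we obtain
\[
\log\frac{p(s\tau/8)}{W_1}\ \ge\ -\frac{16}{15}\Bigl(\frac s4+\frac{s^2}2\Bigr).
\]
Finally, \eqref{eq:interp}, $p\ge0$ and $e^{-z}\ge1-z$ give
\[
\Cov(f,g)\ \ge\ \frac\tau8\int_0^1p(s\tau/8)\,ds
\ \ge\ \frac{\tau W_1}{8}\Bigl(1-\frac{16}{15}\Bigl(\frac18+\frac16\Bigr)\Bigr)
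=\frac{31}{360}\,\tau W_1\ \ge\ \frac{\tau W_1}{12}.
\]
This proves Theorem~\ref{thm:main}. \qed

\section{Further consequences}\label{sec:more}

\subsection{Constants}

The smoothing parameter $1/\sqrt2$ was chosen for convenience. Use $\sqrt{5/6}$ instead. Since $\max_{k\ge1}k(5/6)^{k-1}=5(5/6)^4<e$, inequality \eqref{eq:norms} holds with $e\sigma$ in place of $\sigma$, and \eqref{eq:key} becomes
\[
(1-\rho^2)\log\frac{p(5\rho/6)}{W_1}+8\rho^2\log\frac{e\sigma}{W_1}\ \ge\ \frac{5\rho}3\,\frac{W_2}{W_1}.
\]
The same integration now gives the constant $\frac5{24}\bigl(1-\frac{16}{15}(\frac5{24}+\frac16)\bigr)=\frac18$ in Theorem~\ref{thm:main}. When $W_2\ge0$ it gives $\frac5{24}\bigl(1-\frac{16}{15}\cdot\frac16\bigr)=\frac{37}{216}>\frac16$. So the argument also recovers the antipodal bound \cite[Theorem 1.5]{CLWW}, whose constant is $\frac16$ in our normalization.

\subsection{Talagrand's inequality}

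In the proof of Lemma~\ref{lem:main} we had $\hat u(j)=\EE a_j$ and $\hat v(j)=\EE b_j$. So \eqref{eq:step3} gives
\[
\Bigl|\sum_j\hat u(j)\hat v(j)\Bigr|\le\frac Q2\le2\log\bigl(\|u\|\,\|v\|\bigr).
\]
Averaging over $i$ as in the proof of \eqref{eq:key} gives $|W_2|\le2W_1\log(\sigma/W_1)$. Theorem~\ref{thm:main} then yields Talagrand's inequality \cite{Tal} in the form
\[
\Cov(f,g)\ge\frac{W_1}{24\log(e\sigma/W_1)} .
\]

\subsection{The coordinatewise theorem}

For $0<a\le\frac14$ and $b\in\R$ define
\[
\Phi(a,b)=\frac1{12}\min\left\{\frac a{\sqrt{\log(e/(4a))}},\ \frac{a^2}{b^-}\right\},\qquad\Phi(0,b)=0 .
\]
This function is continuous on $[0,\frac14]\times\R$. For $J\subseteq[n]$ put
\[
W_1^J=\sum_{i\in J}\hat f(i)\hat g(i),\qquad
W_2^J=\frac12\sum_{i\in J}\ \sum_{j\in[n]\setminus\{i\}}\hat f(\{i,j\})\hat g(\{i,j\}).
\]

\begin{corollary}\label{cor:blocks}
For increasing $f,g:\cube\to[0,1]$ and every partition $\mathcal P$ of $[n]$,
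\[
\Cov(f,g)\ge\sum_{J\in\mathcal P}\Phi(W_1^J,W_2^J).
\]
\end{corollary}

\begin{proof}
Let $p_J(t)=\sum_{i\in J}\langle D_if,T_tD_ig\rangle$. When $i$ is restricted to $J$, the three sums in \eqref{eq:sums} equal $W_1^J$, $W_2^J$ and $p_J(\rho/2)$, and the sum in \eqref{eq:norms} is at most $\frac14$. The rest of Section~\ref{sec:proof}, with $\frac14$ in place of $\sigma$, gives $\int_0^1p_J\ge\Phi(W_1^J,W_2^J)$. Now sum over $J$ and use \eqref{eq:interp}.
\end{proof}

For Boolean $f,g$, let $V_i(f)$ be the $i$th row of $V(f)$. The partition into singletons gives \cite[Theorem 6]{Eldan}:
\[
\Cov(f,g)\ge\frac1{48}\sum_iI_i(f)I_i(g)\min\left\{\frac1{\sqrt{\log\frac{e}{I_i(f)I_i(g)}}},\ \frac{I_i(f)I_i(g)}{|V_i(f)\cdot V_i(g)|}\right\}.
\]

\subsection{The Gaussian theorems}

Let $\gamma$ be the standard Gaussian measure on $\R^n$, and set
\[
m_i(F)=\int z_iF\,d\gamma,\qquad H_{ij}(F)=\int(z_iz_j-\delta_{ij})F\,d\gamma .
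\]
The next statement implies \cite[Theorems 7 and 8]{Eldan} with $c=1/12$. We use the standard passage from the cube to Gaussian space, as in \cite{KMS}.

\begin{corollary}
Let $F,G:\R^n\to[0,1]$ be increasing. Put $\lambda_i=m_i(F)m_i(G)$ and $\kappa_i=\frac12\sum_jH_{ij}(F)H_{ij}(G)$. Then
\[
\Cov_\gamma(F,G)\ge\Phi\Bigl(\sum_i\lambda_i,\sum_i\kappa_i\Bigr)
\qquad\text{and}\qquad
\Cov_\gamma(F,G)\ge\sum_i\Phi(\lambda_i,\kappa_i).
\]
\end{corollary}

\begin{proof}
The Ornstein--Uhlenbeck smoothings of $F$ and $G$ are continuous, increasing and $[0,1]$-valued, and they converge to $F$ and $G$ in $L^2(\gamma)$. Since $\Phi$ is continuous, we may assume that $F$ and $G$ are continuous.

Take $nN$ uniform bits $x_{i,k}$, with $N\ge2$. Let $Z_i=N^{-1/2}\sum_{k=1}^Nx_{i,k}$, and consider the increasing functions $f=F(Z)$ and $g=G(Z)$. By symmetry,
\begin{align*}
\E[fx_{i,k}]&=N^{-1/2}\,\E[F(Z)Z_i],\\
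\E[fx_{i,k}x_{j,l}]&=\frac{\E[F(Z)(Z_iZ_j-\delta_{ij})]}{N-\delta_{ij}}\qquad\text{for }(i,k)\ne(j,l),
\end{align*}
and likewise for $g$. For the block $J_i=\{i\}\times[N]$ it follows that
\begin{align*}
W_1^{J_i}&=\E[F(Z)Z_i]\;\E[G(Z)Z_i],\\
W_2^{J_i}&=\frac12\sum_j\frac N{N-\delta_{ij}}\,\E[F(Z)(Z_iZ_j-\delta_{ij})]\;\E[G(Z)(Z_iZ_j-\delta_{ij})].
\end{align*}
Let $N\to\infty$. The integrands are uniformly integrable because $\E Z_i^4\le3$. The central limit theorem therefore gives $W_1^{J_i}\to\lambda_i$, $W_2^{J_i}\to\kappa_i$ and $\Cov(f,g)\to\Cov_\gamma(F,G)$. Apply Corollary~\ref{cor:blocks} to the one-block partition and to $\{J_1,\dots,J_n\}$, and pass to the limit.
\end{proof}

\end{document}
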